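# A short proof of the semiclassical limit on Dirichlet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Güneysu proved a semiclassical limit theorem for the partition function $\operatorname{tr}e^{-(tH+w)}$ on a regular Dirichlet space. His proof establishes a Feynman–Kac formula for the trace, deduces a lower bound by localization, and takes the upper bound from the Golden–Thompson inequality. We replace all three steps by one elementary estimate of the Hilbert–Schmidt distance between $e^{-(tH+w)/2}$ and $e^{-w/2}e^{-tH/2}$. The same method gives an approximation in trace norm and applies to discontinuous potentials.

## 1. The theorem

The setting is that of [G17]. Let $X$ be a separable, metrizable, locally compact space with a Radon measure $\mu$ of full support. We write $dx$ for $d\mu(x)$ and $u_\pm=\max\{\pm u,0\}$.

Let $p:(0,\infty)\times X\times X\to(0,\infty)$ be a Borel function that satisfies, at every point,
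$$
p(t,x,y)=p(t,y,x),\qquad p(t+s,x,y)=\int p(t,x,z)\,p(s,z,y)\,dz,\qquad \int p(t,x,z)\,dz\le 1 .
$$
Assume that the operators $P_t$ with kernels $p(t,\cdot,\cdot)$ form a strongly continuous semigroup $e^{-tH}$ on $L^2(X,\mu)$, and that the form $Q$ of $H$ is a regular Dirichlet form.

Let $\mathbb P^{x,x}_t$ be the pinned Wiener measure on paths $\gamma$ from $x$ to $x$ in time $t$, with expectation $\mathbb E^{x,x}_t$. We use only its defining property: for $0<s_1<\dots<s_n<t$, the vector $(\gamma(s_1),\dots,\gamma(s_n))$ has density
$$
\frac{p(s_1,x,x_1)\,p(s_2-s_1,x_1,x_2)\cdots p(t-s_n,x_n,x)}{p(t,x,x)} . \tag{1}
$$

There are three hypotheses.

**(A) Not feeling the boundary.** For every $x\in X$ and every compact neighbourhood $K$ of $x$,
$$
\lim_{t\to0+}\mathbb P^{x,x}_t\{\gamma(s)\in K\text{ for all }s\in[0,t)\}=1 .
$$

**(B) Asymptotic control pair.** There are Borel functions $\varrho_1:(0,1)\to(0,\infty)$ and $\varrho_2:X\to[0,\infty)$, and a constant $C$, such that for every $x$,
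$$
a(x):=\lim_{t\to0+}\varrho_1(t)\,p(t,x,x)\ \text{ exists},\qquad \varrho_1(t)\,p(t,x,x)\le C\varrho_2(x)\quad(0<t<1).
$$

**(C) The potential.** The Borel function $w:X\to\mathbb R$ is locally integrable, and $\int e^{-w}\varrho_2\,d\mu<\infty$. For each $\varepsilon>0$ there is $C_\varepsilon$ with
$$
\int w_-|f|^2\,d\mu\le\varepsilon\, Q(f,f)+C_\varepsilon\|f\|^2\qquad(f\in\operatorname{Dom}Q).
$$

For $t>0$, let $L_t=tH+w$ be the form sum. This is the self-adjoint operator of the densely defined, closed, semibounded form $tQ(f,f)+\int w|f|^2d\mu$, whose domain is $\{f\in\operatorname{Dom}Q:\int|w||f|^2d\mu<\infty\}$. In the notation of [G17], $L_t=tH_p(w/t)$.

**Theorem 1 (Güneysu [G17]).** *Assume (A), (B) and (C), and let $w$ be continuous. Then*
$$
\lim_{t\to0+}\varrho_1(t)\operatorname{tr}e^{-L_t}=\int e^{-w}a\,d\mu<\infty .
$$

This is the main theorem of [G17] at full strength. There the bound in (B) is written in the equivalent form $p(t,x,x)\lesssim\varrho_2(x)\phi(t)$ with $\phi\varrho_1$ bounded. The statement there also assumes a metric whose small balls are relatively compact, which we do not need.

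## 2. Previous work and what is new

The Euclidean case is classical; see [CSS], [HR] and Simon's path integral proof in [S05]. Closed manifolds are treated in [BP] and weighted graphs in [G15]. Related semiclassical Weyl laws on complete manifolds, for potentials tending to infinity, were proved more recently in [DY] and [B].

The only proof of Theorem 1 in full generality that I know is the original one [G17, Section 3]. It has four stages.

1. A Feynman–Kac formula for the associated Hunt process is derived from Trotter's formula and monotone convergence of forms.
2. This is converted into a formula for the trace. The conversion uses quasi-left continuity, the disintegration and endpoint theorems for Markov bridges [FPY], and a pointwise semigroup law for the perturbed kernel.
3. The upper bound comes from the Golden–Thompson inequality for unbounded operators, followed by another truncation argument.
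4. The lower bound comes from the trace formula, an exhaustion of $X$, balls of locally uniform radius, and three successive limits.

We keep only the two textbook approximation theorems with which stage 1 begins. Put
$$
g=e^{-w/2},\qquad S_t=e^{-L_t/2},\qquad G_t=g\,P_{t/2},
$$
and let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Since $G_t$ has kernel $g(x)p(t/2,x,y)$,
$$
\|S_t\|_2^2=\operatorname{tr}e^{-L_t},\qquad \|G_t\|_2^2=\int e^{-w(x)}p(t,x,x)\,dx . \tag{2}
$$
For $0<t<1$ the last integral is finite by (B) and (C), so $G_t$ is Hilbert–Schmidt.

**The new step is a direct estimate of $\|S_t-G_t\|_2$ (Lemma 2).** It gives both halves of the limit at once, with no Feynman–Kac formula and no trace inequality. A Hilbert–Schmidt bound survives strong limits, so it is enough to prove it for finite Trotter products and bounded potentials. The error then comes from the rises and falls of $g$ along a loop. By symmetry, the rises can be traded for falls. A fall from $g(x)$ is at most $g(x)$, which is exactly the domination that (C) provides.

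Some of the ideas have precedents. Combining convexity with the symmetry of a loop measure goes back to Symanzik [Sy]. Norm comparisons of Schrödinger semigroups with the Kac transfer operator are known in Euclidean space, under regularity assumptions on the potential; see [H] and [IT]. Using (A) to keep the potential nearly constant along a loop is the idea of [S05] and [G17].

## 3. The proof

We use two standard facts about operators on a Hilbert space.

**(F1) Trotter's formula** [RS, Theorem VIII.31]. If $A\ge0$ is self-adjoint and $B$ is bounded and self-adjoint, then $(e^{-B/n}e^{-A/n})^n\to e^{-(A+B)}$ strongly.

**(F2) Monotone convergence of forms** ([S78]; [RS, Theorems S.14, S.16 and VIII.20]). Let $q_k$ and $q$ be densely defined closed forms with a common lower bound, set equal to $+\infty$ off their domains. Let $A_k$ and $A$ be their operators. If $q_k\uparrow q$ pointwise, or $q_k\downarrow q$ pointwise, then $e^{-A_k}\to e^{-A}$ strongly.

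Also, Fatou's lemma applied to $\|T\|_2^2=\sum_i\|Te_i\|^2$, where $(e_i)$ is an orthonormal basis, shows that
$$
T_n\to T\text{ strongly}\quad\Longrightarrow\quad\|T\|_2\le\liminf_n\|T_n\|_2 . \tag{3}
$$

We measure the fall of $g$ along a loop by
$$
\omega_t(x)=\sup_{n\ge1}\ \mathbb E^{x,x}_t\Big[\max_{1\le j\le n}\Big(g(x)-g\big(\gamma(\tfrac{jt}{2n})\big)\Big)_+^2\Big].
$$
By (1) and Tonelli's theorem, $\omega_t$ is Borel. Since $g>0$, we have $0\le\omega_t\le g^2=e^{-w}$.

**Lemma 2.** *Assume (B) and (C). For $0<t<1$,*
$$
\|S_t-G_t\|_2^2\le2\int p(t,x,x)\,\omega_t(x)\,dx . \tag{4}
$$

*Proof.* **Step 1: (4) holds for every bounded Borel $w$.** No integrability assumption is used in this step.

Fix $n\ge 2$ and put $\tau=t/(2n)$ and $T_n=(g^{1/n}P_\tau)^n$. For $(x_0,\dots,x_n)\in X^{n+1}$ write
$$
g_j=g(x_j),\qquad F=(g_0g_1\cdots g_{n-1})^{1/n},\qquad \Pi=\prod_{j=0}^{n-1}p(\tau,x_j,x_{j+1}),
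$$
and define a measure on $X^{n+1}$ by
$$
d\nu_n=\Pi\cdot p(t/2,x_n,x_0)\,dx_0\cdots dx_n .
$$

We have $\int\Pi\,dx_1\cdots dx_{n-1}=p(t/2,x_0,x_n)$. Hence the kernel of $T_n-G_t$ at $(x_0,x_n)$ is $\int(F-g_0)\,\Pi\,dx_1\cdots dx_{n-1}$. The Cauchy–Schwarz inequality with weight $\Pi$ gives
$$
\|T_n-G_t\|_2^2\le\int(F-g_0)^2\,d\nu_n .
$$

The geometric mean is at most the arithmetic mean, and $u\mapsto u_+^2$ is nondecreasing and convex. Therefore
$$
(F-g_0)^2=(g_0-F)_+^2+(F-g_0)_+^2\le(g_0-F)_+^2+\frac1n\sum_{j=1}^{n-1}(g_j-g_0)_+^2 .
$$

Under $\nu_n$, the pair $(x_0,x_j)$ has density $p(j\tau,x_0,x_j)\,p(t-j\tau,x_j,x_0)$, which is symmetric in $x_0$ and $x_j$. So we may exchange $g_0$ and $g_j$ when we integrate the $j$-th summand:
$$
\|T_n-G_t\|_2^2\le\int\Big[(g_0-F)_+^2+\frac1n\sum_{j=1}^{n-1}(g_0-g_j)_+^2\Big]\,d\nu_n . \tag{5}
$$

Since $F\ge\min_jg_j$, each of the two terms in the bracket is at most $\max_{1\le j\le n}(g_0-g_j)_+^2$. By (1), the right side of (5) is therefore at most the right side of (4). Finally, $T_n\to S_t$ strongly by (F1), and (3) gives (4).

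**Step 2: truncation.** Let $w$ satisfy (C). For $k,l\in\mathbb N$ put $v=\min\{l,\max\{w,-k\}\}$. Then $e^{-v/2}$ is $g$ clipped to an interval. Clipping is nondecreasing and 1-Lipschitz, so it does not increase $(g(x)-g(y))_+$. Step 1 thus gives
$$
\big\|e^{-(tH+v)/2}-e^{-v/2}P_{t/2}\big\|_2^2\le2\int p(t,x,x)\,\omega_t(x)\,dx ,
$$
where $\omega_t$ is that of the original $w$.

As $l\to\infty$, the forms of $tH+v$ increase to the form of $tH+\max\{w,-k\}$. The latter has the same domain as the form of $L_t$, by (C), and decreases to it as $k\to\infty$. By (F2), $e^{-(tH+v)/2}$ converges strongly in each of these two limits, ending at $S_t$.

Likewise $e^{-v/2}P_{t/2}$ converges strongly in each limit, ending at $G_t$. This follows by dominated convergence from $|e^{-v/2}P_{t/2}f|\le|P_{t/2}f|+|G_tf|$. Applying (3) twice proves (4). ∎

**Proof of Theorem 1.** Fix $x\in X$ and $\varepsilon>0$. Choose a compact neighbourhood $K$ of $x$ on which $g\ge g(x)-\varepsilon$. Then
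$$
\omega_t(x)\le\varepsilon^2+g(x)^2\,\mathbb P^{x,x}_t\{\gamma(s)\notin K\text{ for some }s\in[0,t)\}.
$$
So (A) gives $\omega_t(x)\to0$ as $t\to0+$.

Both $\varrho_1(t)p(t,x,x)\omega_t(x)$ and $\varrho_1(t)p(t,x,x)e^{-w(x)}$ are bounded by the integrable function $C\varrho_2e^{-w}$. Dominated convergence in (4) and (2) yields
$$
\varrho_1(t)\,\|S_t-G_t\|_2^2\to0,\qquad \varrho_1(t)\,\|G_t\|_2^2\to\int e^{-w}a\,d\mu<\infty . \tag{6}
$$
By the triangle inequality, $\varrho_1(t)\operatorname{tr}e^{-L_t}=\varrho_1(t)\|S_t\|_2^2$ has the same limit as $\varrho_1(t)\|G_t\|_2^2$. ∎

## 4. Two further consequences

This section is not needed for Theorem 1. It records two strengthenings of [G17] that the same method provides.

**Corollary 3 (trace norm).** *Under the hypotheses of Theorem 1, as $t\to0+$,*
$$
\varrho_1(t)\,\big\|e^{-L_t}-e^{-w/2}P_te^{-w/2}\big\|_1\to0 ,
$$
*where $\|\cdot\|_1$ is the trace norm and $e^{-w/2}P_te^{-w/2}$ means $G_tG_t^*$. In particular, for every bounded Borel function $f$,*
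$$
\varrho_1(t)\operatorname{tr}(fe^{-L_t})\to\int fe^{-w}a\,d\mu .
$$

*Proof.* We have $S_tS_t^*-G_tG_t^*=(S_t-G_t)S_t^*+G_t(S_t-G_t)^*$. Its trace norm is at most $\|S_t-G_t\|_2(\|S_t\|_2+\|G_t\|_2)$, which is $o(1/\varrho_1(t))$ by (6). The last claim follows from $\operatorname{tr}(fG_tG_t^*)=\int f(x)e^{-w(x)}p(t,x,x)\,dx$ and dominated convergence. ∎

The proof of Theorem 1 needs only that $w$ be upper semicontinuous at almost every point. Continuity can also be replaced by a local integrability condition.

**Theorem 4 (discontinuous potentials).** *Assume (A), (B) and (C), and let $w_+\varrho_2$ be locally integrable. Then the conclusions of Theorem 1 and Corollary 3 hold.*

The extra condition follows from (C) if $w$ is locally bounded above, or if $\varrho_2$ is locally bounded.

*Proof.* Only the first limit in (6) needs a new argument. On $X^{n+1}$ put
$$
\delta=\min\Big\{1,\ \frac1n\sum_{j=1}^{n-1}\big(w(x_j)-w(x_0)\big)_+\Big\}.
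$$
Since $(1-e^{-u/2})_+^2\le\min\{1,u_+\}$, each of the two terms in the bracket of (5) is at most $e^{-w(x_0)}\delta$.

Clipping $w$ to $[-k,l]$ does not increase $e^{-w(x_0)}\delta$. Indeed, it does not increase $\delta$, and it increases $e^{-w(x_0)}$ only when $w(x_0)>l$, in which case the new $\delta$ is zero. So the limits taken in the proof of Lemma 2 give
$$
\|S_t-G_t\|_2^2\le2\sup_n\int e^{-w(x_0)}\,\delta\,d\nu_n . \tag{7}
$$

Let $m=C\varrho_2\mu$. Under $\varrho_1(t)\nu_n$, each coordinate has marginal $\varrho_1(t)p(t,x,x)\,dx$, which is at most $m$. The measure $m$ is finite on compact sets, because $1\le e^{-w}+w_+$.

Fix $\varepsilon>0$. Choose a compact set $K$ and $M>0$ such that $E=\{x\in\operatorname{int}K:w(x)\ge-M\}$ satisfies $\int_{X\setminus E}e^{-w}dm<\varepsilon$. The function $\max\{w,-M\}$ is $m$-integrable on $K$. Hence there is a real $h\in C(K)$ such that
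$$
r:=1_K\,\big|\max\{w,-M\}-h\big|\qquad\text{satisfies}\qquad\int r\,dm<\varepsilon e^{-M}.
$$

For $x\in E$, the set $K_x=\{y\in K:h(y)\le h(x)+\varepsilon\}$ is a compact neighbourhood of $x$. The function
$$
\beta_t(x)=\sup_n\mathbb P^{x,x}_t\big\{\gamma(\tfrac{jt}{2n})\notin K_x\text{ for some }1\le j\le n\big\}
$$
is Borel on $E$ by (1), and tends to $0$ pointwise by (A).

If $x_0\in E$ and $x_1,\dots,x_n\in K_{x_0}$, then $w(x_j)-w(x_0)\le\varepsilon+r(x_j)+r(x_0)$ for all $j$. Split the integral in (7) into three parts: $x_0\notin E$; $x_0\in E$ with some $x_j\notin K_{x_0}$; and the rest. Uniformly in $n$, this gives
$$
\varrho_1(t)\int e^{-w(x_0)}\delta\,d\nu_n\le\varepsilon+\int_Ee^{-w}\beta_t\,dm+\Big(\varepsilon\int e^{-w}dm+2e^M\!\int r\,dm\Big).
$$
As $t\to0+$, the right side has limit at most $\varepsilon\,(3+\int e^{-w}dm)$, by dominated convergence. Since $\varepsilon$ is arbitrary, (7) gives the first limit in (6). ∎
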